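\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\eps}{\varepsilon}

\title{The Tail of the Stationary Workload in Poisson Hail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the tail of the stationary workload in Poisson hail on $\Z^d$, at every arrival rate below the critical one. For power law service times we obtain exact asymptotics, with a transition between delays caused by one job and delays caused by two. For light-tailed service times and radii with tail $r^{-d-\alpha}$, $0<\alpha<d$, the tail is stretched exponential with exponent $\log_2(1+\alpha/d)$. The same mechanism gives a sharp stability threshold on the boundary $\alpha=0$.
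\end{abstract}

\section{Introduction}

\subsection{The model}
Poisson hail, introduced by Baccelli and Foss \cite{BF11}, is an infinite system of queues with one server at each site of $\Z^d$, $d\ge1$. A job needs a whole cube of servers at once, and every server handles its jobs in order of arrival. A single job can therefore hold up a large region, and delays travel through space. Earlier work asked whether such a system is stable at small arrival rates. Here we ask how long the delays are, at any rate below the critical one.

Write $|z|$ for the supremum norm and $\Lambda_r=\{z\in\Z^d:|z|\le r\}$. Jobs arrive at the sites of $\Z^d$ according to independent Poisson processes of rate $\lambda$. A job $j$ has an arrival time $t_j$, a center $z_j$, a service time $\tau_j\ge0$ and an integer radius $R_j\ge0$. The pairs $(\tau_j,R_j)$ are independent copies of a pair $(\tau,R)$. The \emph{team} of the job is $B_j=z_j+\Lambda_{R_j}$. The workload $W(t,z)$ starts from zero and decreases at unit speed while it is positive. At time $t_j$ it is reset by
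\[
W(t_j,z)=\tau_j+\max_{y\in B_j}W(t_j-,y),\qquad z\in B_j .
\]
We put
\[
V=(2R+1)^d,\qquad \rho(r)=\E[V;\,R>r],
\]
so that $\lambda\rho(r)$ is the rate at which a given server is asked for by jobs of radius larger than $r$. We always assume that $\E V<\infty$, $P(R\ge1)>0$ and $P(\tau>0)>0$.

\subsection{Paths, Workload, and the Critical Rate}
We rescale time so that jobs arrive at rate $1$, we let them arrive at all real times, and we set $c=1/\lambda$.

A \emph{path} is a right-continuous step function $\pi:[s,t]\to\Z^d$ together with finitely many jobs arriving in $(s,t]$, which it is said to \emph{use}. We require that $\pi(t_j-),\pi(t_j)\in B_j$ for each used job, and that $\pi$ jumps only at arrival times of used jobs. The \emph{duration} of $\pi$ is $|\pi|=t-s$ and its \emph{displacement} is $|\pi(t)-\pi(s)|$. Its \emph{load} $U(\pi)$ is the sum of the service times of the jobs it uses, and its \emph{score} is
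\[
S_c(\pi)=U(\pi)-c|\pi| .
\]
By the path formula for the workload and time reversal \cite[Section 1.2]{MW21}, $W(t,z)$ has the law of the supremum of $S_c(\pi)$ over paths from $(0,\zero)$ of duration at most $\lambda t$. Hence $W(t,z)$ increases in law to the \emph{stationary workload}
\[
W=W_c=\sup\{S_c(\pi):\ \pi\text{ starts at }(0,\zero)\}.
\]
The \emph{critical rate} is $\lambda_c=\sup\{\lambda: W_{1/\lambda}<\infty\text{ a.s.}\}$, and the system is called \emph{stable} if $\lambda_c>0$.

Among paths from $(0,\zero)$ of duration $t$, let $H(t)$ be the supremum of the loads and $X_t$ the supremum of the displacements. Both are nondecreasing in $t$. Let
\[
\gamma=\sup_{t>0}\E H(t)/t\in(0,\infty].
\]
Concatenating nearly optimal paths over consecutive intervals of equal length, and using the strong law, gives the first of the following statements. The second follows from the first because $\E H(t)\le\gamma t$.
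\begin{equation}\label{eq:lln}
\liminf_{t\to\infty}H(t)/t\ge\gamma\ \text{ a.s.},\qquad H(t)/t\to\gamma\ \text{ in $L^1$ if }\gamma<\infty .
\end{equation}
In particular $W_c=\infty$ for $c<\gamma$, so $\lambda_c\le1/\gamma$.

\subsection{Earlier Work and Results}
Stability was proved in \cite{BF11} when $\tau$ and $R^d$ have exponential moments. Foss, Konstantopoulos and Mountford \cite{FKM18} reduced this to a moment of order $d+1+\eps$ for $\tau+R$. Mountford and Wang \cite{MW21} allowed an infinite speed of propagation. They proved stability under the condition
\begin{equation}\label{eq:H}
\E R^{d+\alpha_0}+\E\tau^{1+\beta_0}<\infty\quad\text{for some }\alpha_0\in(0,1]\text{ and }\beta_0>d/\alpha_0, \tag{H}
\end{equation}
and showed that, boundary cases aside, no weaker power moments suffice. Shape theorems were proved in \cite{BCF16}. For last passage percolation and lattice animals, the boundary corresponding to $\beta_0=d$ was studied in \cite{GGN24} and settled in \cite{BSV26}.

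The three stability theorems concern small $\lambda$. To our knowledge the tail of $W$ has not been determined for any Poisson hail model. For a single server the answer is classical. The tail is exponential for light-tailed service times, and it is equivalent to $(\lambda^{-1}-\E\tau)^{-1}\int_x^\infty P(\tau>u)\,du$ for power law service times \cite{P75,V77}. The theory of \cite{BF04} extends results of the latter kind to many finite networks, but it rests on a separability property which Poisson hail lacks \cite{BF11}.

We show that $\lambda_c=1/\gamma>0$ under \eqref{eq:H}, and we find the tail of $W$ for all $\lambda<\lambda_c$. The hypotheses of the first two theorems imply \eqref{eq:H}. Asymptotic statements refer to $x\to\infty$.

\begin{theorem}\label{thm:light}
Let $\tau$ and $R$ be independent, let $\E e^{\theta_0\tau}<\infty$ for some $\theta_0>0$, and let $0<\lambda<\lambda_c$.
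\begin{enumerate}[label=(\alph*)]
\item If $P(R>r)\asymp r^{-d-\alpha}$ with $0<\alpha<d$, then there is a positive continuous function $\Psi$ of period $1$ such that
\[
-\log P(W>x)\sim\Psi(\log_2x)\,x^{\kappa},\qquad \kappa=\log_2\Big(1+\frac\alpha d\Big).
\]
\item If $P(R>r)=O(r^{-2d})$, then $-x^{-1}\log P(W>x)$ has a limit in $(0,\infty)$.
\end{enumerate}
\end{theorem}

In case (a) the workload has no exponential moment, even if every job takes one unit of time and $\lambda$ is arbitrarily small.

For the second theorem let $\Fb(x)=P(\tau>x)$ and $Q(x)=\int_x^\infty\Fb(u)\,du$. When $R$ has a moment of order larger than $d+1$, the asymptotic velocities of paths form a convex body $\mathcal K\subset\R^d$. We write $g(v)\in[0,\gamma]$ for the largest load per unit time at velocity $v\in\mathcal K$; see Lemma \ref{lem:shape}.

\begin{theorem}\label{thm:heavy}
Let $\tau$ and $R$ be independent, let $\Fb$ be regularly varying with index $-(1+\beta)$, where $\beta>d$, and let $0<\lambda<\lambda_c$. Put $\alpha_*=d-d(d-1)/\beta\in[1,d]$.
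\begin{enumerate}[label=(\alph*)]
\item If $\E R^{d+\alpha}<\infty$ for some $\alpha>\alpha_*$, then
\[
P(W>x)\sim\frac{d!\,\Gamma(\beta-d)}{\Gamma(\beta+1)}\int_{\mathcal K}\frac{dv}{(\lambda^{-1}-g(v))^{d+1}}\ \cdot\ x^{d+1}\Fb(x).
\]
\item If $P(R>r)$ is regularly varying with index $-(d+\alpha)$ and $d/\beta<\alpha<\alpha_*$, then, with $a=\alpha/d$,
\[
P(W>x)\sim\frac{\Gamma(1-a)}{(a\beta-1)(\lambda^{-1}-\lambda_c^{-1})^{1+a}}\ \cdot\ x\,\E\big[V;\,V>1/Q(x)\big].
\]
\end{enumerate}
\end{theorem}

Thus for power law radii $W$ has tail index $\min\{\beta-d,\ \alpha\beta/d-1\}$. This index vanishes on the line $\beta=d$ and on the curve $\alpha\beta=d$, which are the two boundaries of the stable region of \cite{MW21}. In case (a) a large workload is due to one job with a long service time. In case (b) it takes two jobs: a long one far away, and a wide one that carries the delay to the origin. Several big jobs can also be needed in the classical multi-server queue \cite{FK12}, though for a different reason. For $d\ge2$ we have $\alpha_*>1$, so the transition occurs where the speed of propagation is still finite.

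The third theorem concerns the boundary $\alpha=0$, where \eqref{eq:H} fails. It allows any dependence between $\tau$ and $R$.

\begin{theorem}\label{thm:edge}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $P(V>v)\ge v^{-1}\exp(-\theta\sqrt{\log v})$ for some $0<\theta<\sqrt{8\log2}$ and all large $v$, then the system is unstable.
\item If $\E[V\exp(\theta\sqrt{\log V})]<\infty$ for some $\theta>\sqrt{8\log2}$, and $\tau$ has an exponential moment, then the system is stable.
\end{enumerate}
\end{theorem}

So even with unit service times, stability does not follow from a finite load per server, nor from $\E[V\log^pV]<\infty$ for all $p$.

We do not treat the cases $\alpha=\alpha_*$, $\theta=\sqrt{8\log 2}$ and $\lambda=\lambda_c$, and we do not know whether $\Psi$ is constant.

\subsection{Ideas of the Proofs and Outline}
Theorems \ref{thm:light} and \ref{thm:edge} come from a cascade. Suppose that piles of jobs of height $x$ occur with spatial density $q$. A job with a team of about $1/q$ servers is likely to land on one such pile, and to have another one built on top of it. Such jobs have density $q^{1+\alpha/d}$. Hence doubling the height multiplies $-\log q$ by $1+\alpha/d$, which is less than $2$ when $\alpha<d$. To show that nothing does better, we cut a path at its widest job. Binary hierarchies and limits with a periodic factor also arise for distances in long-range percolation \cite{B04,BL19}, and we pass to the limit along doubling sequences in the spirit of \cite{BL19}.

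All upper bounds rest on one renormalization inequality, Lemma \ref{lem:step}. It is of the type used by Gou\'er\'e \cite{G08} for the Boolean model and by Fontes, Mountford, Ungaretti and Vares \cite{FMUV21} for renewal contact processes. The latter paper has a sufficient condition of the same form as Theorem \ref{thm:edge}(b).

The renormalization is easy to start when $\lambda$ is small. Near $\lambda_c$ we only know \eqref{eq:lln}, which concerns a single starting point and has no rate, while the speed of propagation may be infinite. We therefore find scales at which a box is unlikely to be crossed, although the sites of a comparable smaller box are reached quickly. This step uses the martingale of expected hitting times from Aldous \cite{A16}.

Section \ref{sec:edge} proves Theorem \ref{thm:edge} and the renormalization inequality. Section \ref{sec:growth} states the main growth estimate, Proposition \ref{prop:growth}. Sections \ref{sec:light} and \ref{sec:heavy} derive Theorems \ref{thm:light} and \ref{thm:heavy} from it, and Section \ref{sec:proof} proves it. We use freely the Mecke formula \cite{LP17}, and Karamata's theorem and Potter's bounds \cite{BGT87}. The letter $C$ denotes finite constants that may change from line to line.

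\section{Behavior on the Boundary $\alpha=0$}\label{sec:edge}

\subsection{Unstable Systems}
\begin{proof}[Proof of Theorem \ref{thm:edge}(a)]
Choose $\theta'>\theta$ and $m\in(1,2)$ with $\theta'^2<8\log m$. Since $P(R\ge s)\ge P(V>(3s)^d)$, there is an integer $s_0\ge2$ such that
\begin{equation}\label{eq:edge-tail}
s^dP(R\ge s)\ge\exp\big(-\theta'\sqrt{d\log s}\big),\qquad s\ge s_0 .
\end{equation}
Fix $e_0>0$ with $P(\tau\ge e_0)>0$, and let $\eps>0$. Put $u_k=\eps m^k$, $t_0=\eps$ and $t_k=2t_{k-1}+u_k$. Then $t_k+u_k\le C\eps2^k$, with $C$ depending only on $m$.

We define side lengths $s_k$ recursively. A cube of $s_k^d$ sites is \emph{$k$-loaded} during an interval of length $t_k$ if some path on that interval stays in the cube, uses only jobs centered in the cube, and has load at least $2^ke_0$. Let $P_k>0$ be the probability of this event, and put $s_{k+1}=s_k\lceil P_k^{-1/d}\rceil$.

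A cube of side $s_{k+1}$ consists of at least $1/P_k$ cubes of side $s_k$. Split an interval of length $t_{k+1}$ into parts of lengths $t_k$, $u_{k+1}$ and $t_k$. The large cube is $(k+1)$-loaded if some small cube is $k$-loaded during the first part, a job with $R\ge s_{k+1}$ is centered in the large cube during the second, and some small cube is $k$-loaded during the third. With $\mu_k=u_ks_k^dP(R\ge s_k)$, independence gives
\[
P_k\ge(1-e^{-1})^2(1-e^{-\mu_k})\ge\tfrac14\min\{1,\mu_k\},\qquad k\ge1 .
\]

Suppose that $\mu_k<1$ for all $k\ge1$, and put $w_k=\sqrt{d\log s_k}$. By \eqref{eq:edge-tail}, $\mu_k\ge\eps m^ke^{-\theta'w_k}$. Therefore $\theta'w_k\ge k\log m+\log\eps$, and
\[
2w_k(w_{k+1}-w_k)\le w_{k+1}^2-w_k^2\le d\log2-\log P_k\le\theta'w_k-k\log m+C_\eps .
\]
It follows that $u=\limsup w_k/k$ lies in $(0,\infty)$ and that
\[
u\le\limsup(w_{k+1}-w_k)\le\frac{\theta'}2-\frac{\log m}{2u}.
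\]
Thus $2u^2-\theta'u+\log m\le0$, which contradicts $\theta'^2<8\log m$.

Hence $\mu_k\ge1$ for some $k\ge1$. Take a cube of side $s_k$ containing $\zero$. With probability at least $1/8$, it is covered by one job during $[0,u_k]$ and is $k$-loaded during $[u_k,u_k+t_k]$. So $\E H(u_k+t_k)\ge2^ke_0/8$ and $\gamma\ge e_0/(8C\eps)$. As $\eps$ is arbitrary, $\gamma=\infty$.
\end{proof}

\subsection{A Renormalization Inequality}
Let $L\ge1$, $t>0$ and $b,c\ge0$. A path $\pi$ is \emph{$(L,t,b,c)$-bad} if $|\pi|\le t$ and either its displacement exceeds $L$ or $S_c(\pi)>b$. Define
\[
p(L,t,b,c)=P\big(\text{some $(L,t,b,c)$-bad path starts in }[0,t]\times\Lambda_L\big).
\]
This event requires a job that meets $\Lambda_L$ during $[0,2t]$. So $p(L,t,b,c)\to0$ as $t\to0$.

\begin{lemma}\label{lem:step}
Let $m\ge1$, $M\ge2(m+2)$, $y\ge0$ and $p=p(L,t,b,c)$. For any law of $(\tau,R)$,
\[
p\Big(ML,\,mt,\,2b+y,\,c+\frac bt\Big)\le C_m\Big[M^dp\,\big(p+t\rho(L)\big)+t\rho(ML/4)+t(ML)^dP(\tau>y)\Big],
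\]
where $C_m$ depends only on $m$ and $d$.
\end{lemma}

\begin{proof}
Put $L'=ML$. The last two terms bound the expected number of jobs that meet $\Lambda_{2L'}$ during $[0,2mt]$ and have $R>L'/4$ or $\tau>y$. Assume that there is no such job.

Let $\pi$ start in $[0,mt]\times\Lambda_{L'}$ and be bad for the new parameters. Stop it when its displacement first exceeds $L'$, if this happens. Then every job it uses meets $\Lambda_{2L'}$, and so has $R\le L'/4$ and $\tau\le y$.

From now on ``bad'' refers to $(L,t,b,c)$. Cut $\pi$ into consecutive pieces, ending a piece as soon as it is bad, or has duration $t$, or $\pi$ ends. A piece that is not bad has score at most $b$ and displacement at most $L$. A bad piece ends with a used job $j$, and has score at most $b+y$ and displacement at most $L+2R_j$.

Suppose that at most one piece is bad. Then there are at most $|\pi|/t+2$ pieces. Hence $S_c(\pi)\le(|\pi|/t+2)b+y$, and the displacement of $\pi$ is at most $(m+2)L+L'/2\le L'$. This contradicts the choice of $\pi$. So there are at least two bad pieces. If $j$ is the last job of the first one, then the second one starts in
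\begin{equation}\label{eq:second}
[t_j,t_j+mt]\times(B_j+\Lambda_{mL}).
\end{equation}

If $R_j>L$, the set \eqref{eq:second} is covered by $C_m(R_j/L)^d$ translates of $[0,t]\times\Lambda_L$. There are at most $CL'^d$ possible centers for $j$. By the Mecke formula, this case has probability at most
\[
C_m\,tL'^d\,\E[(R/L)^d;R>L]\,p\le C_mM^d\,t\rho(L)\,p .
\]

If $R_j\le L$, cover $[0,2mt]\times\Lambda_{2L'}$ by $C_mM^d$ cells $[u,u+t]\times(z+\Lambda_L)$. For a given cell, let $\xi$ be the infimum of the end times of the bad paths that start in it. This is a stopping time, and $P(\xi<\infty)=p$. If the first bad piece starts in the cell, then the second one starts in $[\xi,\xi+(m+2)t]\times(z+\Lambda_{(m+4)L})$. By the strong Markov property this has probability at most $C_mp^2$. Summing over the cells completes the proof.
\end{proof}

\subsection{Stable Systems}
\begin{proof}[Proof of Theorem \ref{thm:edge}(b)]
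Choose $2<m_1<m$ with $8\log m<\theta^2$, and put $u=\theta/4$. There is then a $w$ with $2u^2<w<\theta u-\log m$. For $t_*\in(0,1]$ and $n\ge n_0$ set
\[
L_n^d=e^{u^2n^2},\quad t_n=t_*m^n,\quad b_n=m_1^n,\quad c_{n_0}=0,\quad c_{n+1}=c_n+b_n/t_n ,
\]
and $p_n=p(L_n,t_n,b_n,c_n)$. The moment assumption gives $\rho(L_n/4)\le Ce^{-\theta un}$. So, uniformly in $t_*$,
\[
t_n\rho(L_n/4)+t_nL_{n+1}^d\,P\big(\tau>(m_1-2)b_n\big)=o(e^{-wn}).
\]
If $n$ is large and $p_n\le e^{-wn}$, Lemma \ref{lem:step} gives
\[
p_{n+1}\le Ce^{u^2(2n+1)-2wn}+o(e^{-wn})\le e^{-w(n+1)} .
\]
Fix $n_0$ so that this holds for all $n\ge n_0$, and then $t_*$ so that $p_{n_0}\le e^{-wn_0}$. The $c_n$ increase to a finite limit $c_\infty$. By the Borel--Cantelli lemma, $H(t_n)\le b_n+c_\infty t_n$ for all large $n$. Hence $W_c<\infty$ a.s.\ for $c>mc_\infty$.
\end{proof}

\section{A Growth Estimate up to the Critical Rate, and Its Consequences}\label{sec:growth}
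In this section the joint law of $(\tau,R)$ is only required to satisfy \eqref{eq:H}. Note that then $\rho(r)\le Cr^{-\alpha_0}$. The following estimate is proved in Section \ref{sec:proof}.

\begin{proposition}\label{prop:growth}
Assume \eqref{eq:H}. Then $\gamma<\infty$. For every $c>\gamma$ and $\nu\in(d/\beta_0,\alpha_0)$ there are $K\ge1$ and $\eta\in(0,1)$ such that, for all large $t$,
\[
p(Kt^{1/\nu},\,t,\,t^{1-\eta},\,c)\le t^{-\eta}.
\]
\end{proposition}

Let $W_c^y$ be the value of $W_c$ after all jobs with $\tau>y$ have been deleted.

\begin{corollary}\label{cor:crude}
Assume \eqref{eq:H} and let $c>\gamma$.
\begin{enumerate}[label=(\roman*)]
\item $W_c<\infty$ a.s. Consequently $\lambda_c=1/\gamma$.
\item For every $N$ there is an $n\ge2$ such that $P(W_c^{x/n}>x)\le x^{-N}$ for all large $x$.
\item If $\tau$ has an exponential moment, then $P(W_c\ge x)\le C\exp(-x^\sigma)$ for some $\sigma>0$.
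\end{enumerate}
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:growth} with some $c_0\in(\gamma,c)$. Part (i) follows from the Borel--Cantelli lemma along $t=2^k$.

For the other parts, fix $0<\omega<\min\{\alpha_0-\nu,\eta\nu\}$ and $\eps>0$ with $(d+\omega)\eps<\omega$. For large $t$ put
\[
L_0=Kt^{1/\nu},\quad L_{i+1}=L_i^{1+\eps},\quad t_i=4^it,\quad b_i=3^it^{1-\eta},\quad c_{i+1}=c_i+b_i/t_i ,
\]
and $p_i=p(L_i,t_i,b_i,c_i)$. Then $t_i\le L_i^\nu$ and $p_0\le L_0^{-\omega}$. We use Lemma \ref{lem:step} with $m=4$, $M=L_i^\eps$ and $y=b_i$. For (ii) we first replace $\tau$ by $\tau\wedge b_0$, so that the last term of the lemma vanishes. For (iii) that term is at most $L_{i+1}^{-1}$ for all $i$, if $t$ is large. In both cases $p_i\le L_i^{-\omega}$ implies
\[
p_{i+1}\le C\big(L_i^{d\eps-2\omega}+L_{i+1}^{\nu-\alpha_0}+L_{i+1}^{-1}\big)\le L_{i+1}^{-\omega}.
\]
For large $t$ we also have $(c-c_k)t_{k-1}\ge b_k$ for all $k\ge1$. So a path with $S_c>b_i$ is bad at level $i$ if its duration is at most $t_i$, and bad at level $k>i$ if its duration lies in $(t_{k-1},t_k]$. In the system under consideration, therefore,
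\[
P(W_c>3^it^{1-\eta})\le\sum_{k\ge i}L_k^{-\omega}\le2L_0^{-\omega(1+\eps)^i}.
\]
For (ii), fix $i\ge1$ with $\omega(1+\eps)^i>N$, and take $n=3^i$ and $t^{1-\eta}=x/n$. For (iii), fix $t$ and let $i\to\infty$.
\end{proof}

From now on $c=1/\lambda>\gamma$ is fixed, and ``score'' means $S_c$. Paths from a given point reach only finitely many jobs in bounded time, and their scores tend to $-\infty$ with their duration. So the suprema below are attained.

\section{Light-Tailed Service Times and Cascades of Wide Jobs}\label{sec:light}
In this section $\tau$ and $R$ are independent, $\E e^{\theta_0\tau}<\infty$, and $P(R>r)\le Cr^{-d-\alpha}$ for some $\alpha\in(0,d]$. Put $a=\alpha/d$ and $\kappa=\log_2(1+a)$. Since $P(V>v)\le Cv^{-1-a}$,
\begin{equation}\label{eq:V}
\E\big[V(1\wedge qV);\,R>\ell\big]\le C\min\{q^a\log(e/q),\ \ell^{-\alpha}\},\qquad 0<q\le1,\ \ell\ge1 .
\end{equation}

Let $Z_r$ be the best score of a path that starts in $\{0\}\times\Lambda_r$ and uses only jobs of radius at most $r$. The density of piles of height $x$ is measured by
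\[
q(x)=\sup_{r\ge0}\frac{P(Z_r\ge x)}{|\Lambda_r|}\le P(W\ge x).
\]

Given $x\ge2$, call a path \emph{short} if its duration and the number of jobs it uses are both at most $x^K$. We fix $K$ so large that
\begin{equation}\label{eq:short}
P\big(\text{some path from $(0,\zero)$ with nonnegative score is not short}\big)\le Ce^{-x^2}.
\end{equation}
This is possible by Corollary \ref{cor:crude}(iii), applied twice. First, for $c_1\in(\gamma,c)$, such a path has duration at most $W_{c_1}/(c-c_1)$. Second, the number of jobs it uses is its load in the system with $\tau\equiv1$. Note that a short path counted in $Z_r$ uses only jobs centered in $\Lambda_{3rx^K}$.

\subsection{Cutting at the Widest Job}
\begin{proposition}\label{prop:q}
There is an $\eps>0$ such that $q(x)\le C\exp(-\eps x^\kappa)$ for all $x\ge0$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor:crude}(iii) there are $\sigma\in(0,\kappa)$ and $C_0\ge1$ with $q(x)\le C_0\exp(-1-x^\sigma)$ for all $x\ge0$. For $0<\eps\le\min\{1,\theta_0/4\}$ let $\chi(x)=\eps x^\kappa+x^\sigma$. This function is subadditive, and $2\chi(x)\le\theta_0x+C$. We prove by induction that
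\begin{equation}\label{eq:ind}
q(x)\le C_0e^{-\chi(x)}\qquad\text{for all integers }x\ge0 .
\end{equation}
The induction step will work for $x\ge x_*$, where $x_*$ and all constants are independent of $\eps$. Choosing $\eps\le x_*^{-\kappa}$ then takes care of $x<x_*$.

Let $x$ be large, put $\ell=\exp(x^{\sigma/2})$, and fix $r$. Up to an event of probability $C|\Lambda_r|e^{-x^2}$, the event $Z_r\ge x$ is realized by a short path. There are two cases.

\emph{Case 1: the path uses a job of radius larger than $\ell$.} Let $j$ be a used job of maximal radius. Among paths that use only radii at most $R_j$, let $Z^-$ be the best score of one that ends in $B_j$ just before $t_j$, and $Z^+$ the best score of one that starts in $B_j$ at time $t_j$. Then $\tau_j+Z^-+Z^+\ge x$. So these three variables are bounded below by nonnegative integers $x_0,x_1,x_2$ with sum $x-2$.

In the Mecke formula, $Z^-$ and $Z^+$ are independent copies of $Z_{R_j}$. There are at most $x^C|\Lambda_r|$ centers for $j$, and $t_j\le x^K$. So the probability of Case 1, divided by $|\Lambda_r|$, is at most
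\[
x^C\max_{x_0+x_1+x_2=x-2}e^{-\theta_0x_0}\,\E\big[(1\wedge Vq(x_1))(1\wedge Vq(x_2));\,R>\ell\big].
\]
By symmetry we may take $x_2\le x_1$. By \eqref{eq:V} and the induction hypothesis, the last display is at most
\begin{equation}\label{eq:case1}
x^C\max\ \exp\Big(-\theta_0x_0-\chi(x_1)-\max\{a\chi(x_2),\,\alpha x^{\sigma/2}\}\Big).
\end{equation}

For $s\in(0,1]$ the function $w\mapsto(1+w^{1/s})^s$ is convex, so on $[0,1]$ it lies below its chord. This gives $(x_1+x_2)^s\le x_1^s+(2^s-1)x_2^s$. Since $2^\kappa-1=a$, we obtain
\[
\chi(x)\le\theta_0x_0+\chi(x_1)+a\chi(x_2)-(2^\kappa-2^\sigma)x_2^\sigma+C .
\]
If $x_2\ge x^{\sigma/4}$, then $x_2^\sigma\ge x^{\sigma^2/4}$. If not, then $a\chi(x_2)\le2x^{\sigma/4}$, which is much smaller than $\alpha x^{\sigma/2}$. So for large $x$, \eqref{eq:case1} is at most
\[
x^C\exp\big(-\chi(x)-(2^\kappa-2^\sigma)x^{\sigma^2/4}\big).
\]

\emph{Case 2: all radii used are at most $\ell$.} Let $j$ be the job at which the score first reaches $x/2$. Define $Z^\pm$ as before, but with the cube $z_j+\Lambda_\ell$ and radii at most $\ell$. Both $\tau_j+Z^-$ and $\tau_j+Z^+$ are at least $x/2$. So $\tau_j\ge x_0$ and $Z^\pm\ge x_1$ for some nonnegative integers with $x_0+x_1=\lfloor x/2\rfloor-1$. The probability of Case 2, divided by $|\Lambda_r|$, is therefore at most
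\[
x^C\ell^{2d}\max e^{-\theta_0x_0}q(x_1)^2\le x^C\ell^{2d}e^{-2\chi(x/2)}\le x^C\exp\big(-\chi(x)-(2^{1-\sigma}-1)x^\sigma+2dx^{\sigma/2}\big).
\]

Both bounds, and $Ce^{-x^2}$, are $o(e^{-\chi(x)})$ uniformly in $\eps$ and $r$. This proves \eqref{eq:ind}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:light}(b)]
Here $\alpha=d$ and $\kappa=1$. If a short path from $(0,\zero)$ uses a job of radius larger than $r$, then the first such job meets $\Lambda_{2rx^K}$ by time $x^K$. Hence
\[
P(W\ge x)\le Ce^{-x^2}+x^C\rho(r)+|\Lambda_r|q(x).
\]
Taking $r=\exp(\eps x/2d)$ shows that the tail decays exponentially. The strong Markov property, applied when a path first reaches score $x$, gives $P(W\ge x+y)\ge P(W\ge x)P(W\ge y)>0$. So the limit exists and is finite, by subadditivity.
\end{proof}

\subsection{Gluing Piles}
Now assume that $\alpha<d$ and $P(R>r)\asymp r^{-d-\alpha}$. Put $D(x)=-\log q(x)$. A path can always be continued with jobs of the smallest possible radius, and this raises its score by $1$ with a fixed positive probability. So $D(x+1)\le D(x)+C$.

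\begin{lemma}\label{lem:glue}
For $x\ge2$ and $0\le y\le x$,
\begin{align}
-\log P(W\ge x)&\le aD(x)+C\log x,\label{eq:g1}\\
D(x+y)&\le D(x)+aD(y)+C\log x.\label{eq:g2}
\end{align}
\end{lemma}

\begin{proof}
Since $D(x+1)\le D(x)+C$, we may assume that $x$ and $y$ are large, and we may ignore bounded losses of score.

Choose an integer $r_x$ with $P(Z_{r_x}\ge x)\ge|\Lambda_{r_x}|q(x)/2$. Then $|\Lambda_{r_x}|\le2/q(x)$. By \eqref{eq:short} and $q(x)\ge e^{-Cx}$, the event that a short path realizes $Z_{r_x}\ge x$ has probability at least $|\Lambda_{r_x}|q(x)/4$. It depends only on jobs centered in $\Lambda_{3r_xx^K}$. For $r\ge r_x$ there are at least $x^{-C}|\Lambda_r|/|\Lambda_{r_x}|$ independent translates of this event whose starting cubes lie in $\Lambda_r$. Hence
\begin{equation}\label{eq:spread}
P(Z_r\ge x)\ge x^{-C}\min\{1,|\Lambda_r|q(x)\},\qquad r\ge r_x .
\end{equation}

Let $\bar r_x\ge r_x$ be the least integer with $|\Lambda_{\bar r_x}|\ge2/q(x)$. Fix $k$ such that $P(2r<R\le kr)\ge r^{-d-\alpha}/C$ for large $r$. With probability at least $q(x)^a/C$, a job of radius at most $k\bar r_x$ covers $\Lambda_{\bar r_x}$ during $[0,1]$. Applying \eqref{eq:spread} from time $1$ on, we get
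\begin{equation}\label{eq:boost}
P\big(\text{some path from $(0,\zero)$ with radii at most $k\bar r_x$ has score at least $x-c$}\big)\ge x^{-C}q(x)^a .
\end{equation}
This gives \eqref{eq:g1}.

Now let $r=\max\{r_x,k\bar r_y\}$. As $y\le x$, we have $|\Lambda_r|q(x)\le C$. So \eqref{eq:spread} gives $P(Z_r\ge x)\ge x^{-C}|\Lambda_r|q(x)$. When a path counted in $Z_r$ first reaches score $x$, continue it as in \eqref{eq:boost}, with $y$ in place of $x$. By the strong Markov property, $q(x+y-c)\ge x^{-C}q(x)q(y)^a$. This gives \eqref{eq:g2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:light}(a)]
By \eqref{eq:g2} with $y=x$, the sequence $(1+a)^{-k}D(2^kx)$ is decreasing up to summable errors. So it has a finite limit $\psi(x)$ for each $x>0$. The function $\psi$ is nondecreasing and $\psi(2x)=2^\kappa\psi(x)$. Together with Proposition \ref{prop:q}, this gives $\eps x^\kappa\le\psi(x)\le Cx^\kappa$. By \eqref{eq:g2}, $\psi(x+y)\le\psi(x)+a\psi(y)$ for $y\le x$, so $\psi$ is continuous. Monotone functions that converge to a continuous limit converge uniformly on $[1,2]$. Therefore $D(x)\sim\psi(x)$.

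We claim that for each $a_1\in(0,a)$ there is a $C_1\ge1$ such that
\begin{equation}\label{eq:ind2}
P(W\ge x)\le C_1e^{-a_1D(x)}\qquad\text{for all integers }x\ge0.
\end{equation}
With \eqref{eq:g1}, this gives $-\log P(W>x)\sim a\psi(x)$, which is the theorem with $\Psi(u)=a2^{-\kappa u}\psi(2^u)$.

We again use induction, with $\ell=\exp(x^{\sigma/2})$. Paths that are not short, or that use only radii at most $\ell$, contribute at most $Ce^{-x^2}+|\Lambda_\ell|q(x)=o(e^{-a_1D(x)})$. Cut any other path from $(0,\zero)$ at a job $j$ of maximal radius. Its center lies in $\Lambda_{2R_jx^K}$, and the part before $j$ is itself a path from $(0,\zero)$. As in Case 1 above, these paths contribute at most
\[
x^C\max_{x_0+x_1+x_2=x-2}e^{-\theta_0x_0}P(W\ge x_1)\,\E\big[V(1\wedge Vq(x_2));\,R>\ell\big].
\]
By \eqref{eq:V}, the expectation is at most $Cx\exp\big(-a_1D(x_2)-(1-a_1/a)\alpha x^{\sigma/2}\big)$. By \eqref{eq:g2} and $D(x_0)\le\theta_0x_0+C$,
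\[
D(x)\le\theta_0x_0+D(x_1)+D(x_2)+C\log x .
\]
So this contribution is $C_1\cdot o(e^{-a_1D(x)})$. The induction step thus works beyond a threshold that does not depend on $C_1$, and we choose $C_1$ to cover the smaller values of $x$.
\end{proof}

\section{Power Law Service Times: One Job or Two}\label{sec:heavy}
We now work under the hypotheses of Theorem \ref{thm:heavy}, and refer to its two parts as cases (a) and (b). Recall that $Q(x)\sim x\Fb(x)/\beta$. In this section $\ell=\ell(x)$ is defined by $(2\ell+1)^d=1/Q(x)$. This is the distance at which a service time of order $x$ is found within time $x$. Put
\[
\Phi(x)=x^{d+1}\Fb(x)\ \text{ in case (a)},\qquad \Phi(x)=x\rho(\ell)=x\,\E[V;V>1/Q(x)]\ \text{ in case (b)}.
\]
The function $\ell$ is regularly varying with index $\beta/d$. The function $\Phi$ is regularly varying with the negative index $d-\beta$ or $1-\alpha\beta/d$, respectively. We often omit the argument $x$.

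\subsection{Spatial Growth}
Let $\varphi(L,t)$ be the probability that some path starting in $[0,t]\times\Lambda_L$ has duration at most $t$ and displacement larger than $L$. Clearly $P(X_t>L)\le\varphi(L,t)$.

\begin{lemma}\label{lem:range}
Fix $A>0$ and write $X=X_{Ax}$. In case (a), $P(X\le Kx)\to1$ for large $K$, and
\begin{equation}\label{eq:ra}
\lim_{K\to\infty}\limsup_{x\to\infty}\Phi^{-1}\,\E\big[1\wedge Q(1+X)^d;\,X>Kx\big]=0 .
\end{equation}
In case (b), for every $\delta>0$ and all large $x$,
\begin{equation}\label{eq:rb}
\varphi(\delta\ell,Ax)\le C_A\delta^{-\alpha}\Phi,\qquad Q\,\E\big[(1+X\wedge\delta\ell)^d\big]\le C_A\delta^{d-\alpha}\Phi .
\end{equation}
Consequently, in both cases,
\begin{equation}\label{eq:rboth}
\E\big[1\wedge Q(1+X)^d\big]\le C_A\Phi,\qquad\lim_{K\to\infty}\limsup_{x\to\infty}\Phi^{-1}P(X>K\ell)=0 .
\end{equation}
Here $Q(1+X)^d$ stands for the product $Q(x)\cdot(1+X)^d$.
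\end{lemma}

\begin{proof}
We first find $L_0=L_0(t)$ with $\varphi(L_0,t)\to0$ and $t\rho(L_0)\to0$ as $t\to\infty$. In case (b), Proposition \ref{prop:growth} provides $L_0\asymp t^{1/\nu}$, for any $\nu<\alpha\wedge1$ close to $\alpha\wedge1$. In case (a) we have $\alpha>1$, so the system with service times $2R$ satisfies \eqref{eq:H}. In that system the load of a path bounds its displacement. Proposition \ref{prop:growth} then shows that $L_0=K_0t$ works for a large constant $K_0$. In particular $P(X\le K_0Ax)\to1$.

Lemma \ref{lem:step} with $\tau\equiv0$, $m=1$ and $M=6$ gives
\begin{equation}\label{eq:phi}
\varphi(6L,t)\le C\big[\varphi(L,t)^2+t\rho(L)\big].
\end{equation}
Hence $\sup_k\varphi(6^kL_0,t)\to0$. For any fixed $N$ and large $t$, it follows that $\varphi(6L,t)\le6^{-N}\varphi(L,t)+Ct\rho(L)$ along $L=6^kL_0$. Put $\bar\rho(r)=r^{-\alpha}$ in case (a) and $\bar\rho=\rho$ in case (b), so that $\bar\rho$ is regularly varying with index $-\alpha$. Iterating with $N\ge\alpha+2$, and covering $\Lambda_L$ by smaller cubes for intermediate $L$, we get
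\begin{equation}\label{eq:phitail}
\varphi(L,t)\le C_N\big[(L_0/L)^N+t\bar\rho(L)\big],\qquad L\ge L_0 .
\end{equation}
We take $t=Ax$ and $N$ large.

In case (a), integrating \eqref{eq:phitail} up to $\ell$ bounds the expectation in \eqref{eq:ra} by
\[
C_AK^{d-N}Qx^d+C_{A,K}\,Qx\,(x^{d-\alpha}+\ell^{d-\alpha})\log\ell .
\]
Here $Qx^d\asymp\Phi$. The second term is $o(\Phi)$, because $\alpha>1$ and because $\alpha>\alpha_*$ means $1-\alpha\beta/d<d-\beta$.

In case (b), we have $d/\nu-\beta<1-\alpha\beta/d$ when $\nu$ is close to $\alpha\wedge1$. For $\alpha\ge1$ this follows from $\alpha<\alpha_*$. For $\alpha<1$ it follows from $d/\alpha-\beta=(d/\alpha)(1-\alpha\beta/d)$. Thus $QL_0^d=o(\Phi)$, and so $(L_0/\ell)^N=o(\Phi)$. Now \eqref{eq:rb} follows from \eqref{eq:phitail} and Karamata's theorem, since $\alpha<d$.
\end{proof}

\subsection{Reduction to One Long Job}
Fix $c_1\in(\gamma,c)$. By Corollary \ref{cor:crude}(ii) we can fix $n\ge2$ such that $P(W^{x/n}_{c_1}>x)=o(\Phi)$. Call a job \emph{long} if $\tau>x/n$, and \emph{ordinary} otherwise. The two kinds form independent Poisson processes. A path is ordinary if it uses only ordinary jobs.

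Let $S^\circ(t,B)$ be the best score of an ordinary path from $(0,\zero)$ to $\{t\}\times B$, or $-\infty$ if there is none. Let $X^\circ\le X_{Ax}$ be the largest displacement of an ordinary path from $(0,\zero)$ up to time $Ax$. For $u\in[\frac12,1]$ and $A\ge1$ define
\[
I(u,A)=\int_0^{Ax}\sum_{z\in\Z^d}\sum_{r\ge0}P(R=r)\,\Fb\Big(\max\Big\{\frac xn,\ ux-S^\circ(t,z+\Lambda_r)\Big\}\Big)\,dt ,
\]
with $\Fb(\infty)=0$. Given the ordinary jobs, the number of long jobs $j$ with $0<t_j\le Ax$ and $S^\circ(t_j,B_j)+\tau_j>ux$ is Poisson with mean $I(u,A)$. The number of all long jobs reached by an ordinary path up to time $Ax$ is also Poisson, and since $\E R^d<\infty$ its mean is at most $C_AQ(1+X^\circ)^d$. So, by \eqref{eq:rboth},
\begin{equation}\label{eq:Ibound}
I(u,A)\le C_AQ(1+X^\circ)^d,\qquad P(\text{a long job is reached by time }Ax)\le C_A\Phi .
\end{equation}
In particular, laws of large numbers over times of order $x$ remain valid when only ordinary paths are allowed.

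\begin{lemma}\label{lem:reduce}
There is an $\omega>0$ such that, for fixed $u\in[\frac12,1)$ and $A\ge1$,
\[
\E\big[1-e^{-I(1,A)}\big]\le P(W>x)\le\E\big[1-e^{-I(u,A)}\big]+(CA^{-\omega}+o(1))\Phi .
\]
\end{lemma}

\begin{proof}
The lower bound is immediate. For the upper bound, \eqref{eq:Ibound} and the choice of $n$ give
\[
P\big(\text{some path from $(0,\zero)$ of duration at most $2x/(c-c_1)$ has }S_{c_1}>x\big)\le C\Phi(x).
\]
A path with $S_c\ge0$ and duration in $(t,2t]$ has $S_{c_1}>(c-c_1)t$. Sum the last bound over $t=2^iAx$, $i\ge0$, using Potter's bounds. This shows that paths of duration larger than $Ax$ contribute at most $CA^{-\omega}\Phi(x)$. Ordinary paths contribute $o(\Phi)$.

For any other path with score larger than $x$, let $j$ be its first long job. Either $S^\circ(t_j,B_j)+\tau_j>ux$, or some path from $\{t_j\}\times B_j$ has score larger than $(1-u)x$. By the Mecke formula and the independence of the past and the future of $t_j$, the second alternative has probability at most
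\[
P(X_{Ax}>K\ell)+C_A\,Q\,\E\big[(1+X_{Ax}\wedge K\ell)^d\big]\cdot\E\Big[V\big(1\wedge VP(W>(1-u)x)\big)\Big].
\]
The last expectation tends to $0$, because $W<\infty$ and $\E V<\infty$. Letting $x\to\infty$ and then $K\to\infty$, we see from \eqref{eq:rboth} that this probability is $o(\Phi)$.
\end{proof}

It remains to find the limit of $\Phi^{-1}\E[1-e^{-I(u,A)}]$, and then to let $u\uparrow1$ and $A\to\infty$.

\subsection{Delays Caused by One Job}
Let $H(t,z)$ be the largest load of a path from $(0,\zero)$ to $(t,z)$, or $-\infty$ if there is none. We need a shape theorem in probability. For almost sure results of this kind, see \cite{BCF16}.

\begin{lemma}\label{lem:shape}
Assume that $\tau+R$ has a moment of order larger than $d+1$. There are a convex body $\mathcal K\subset\R^d$ and a concave function $g:\mathcal K\to[0,\gamma]$ with the following property. Let $z_t/t\to v$ as $t\to\infty$. If $v\notin\mathcal K$, then $P(H(t,z_t)=-\infty)\to1$. If $v$ is interior to $\mathcal K$, then $H(t,z_t)/t\to g(v)$ in probability.
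\end{lemma}

\begin{proof}
Consider all $t>0$ and all measurable choices of a path $\pi$ on $[0,t]$ from $\zero$ and of a number $w\in[0,U(\pi)]$, based on the jobs in $(0,t]$. Let $\mathcal S$ be the closure of the set of vectors $t^{-1}\E[(\pi(t),w)]$. The system with service times $\tau+2R$ satisfies \eqref{eq:H}, so its growth rate is finite and $\mathcal S$ is compact. Concatenation shows that $\mathcal S$ is convex. With the strong law it also shows that, for large $t$, any given point of $\mathcal S$ is close to some $(\pi(t),w)/t$ with high probability.

For a linear form $f$, the maximum of $f(\pi(t),w)/t$ converges in probability to $\max_{\mathcal S}f$, by the argument for \eqref{eq:lln}. Using finitely many forms, we see that with probability tending to one all the vectors $(\pi(t),U(\pi))/t$ lie in any given neighborhood of $\mathcal S$.

Let $\mathcal K$ be the projection of $\mathcal S$ onto $\R^d$, and let $g(v)=\max\{w:(v,w)\in\mathcal S\}$. The set $\mathcal K$ has the symmetries of the lattice and is not a single point, so it has nonempty interior. The previous paragraph gives the claim for $v\notin\mathcal K$ and the upper bound for $v\in\mathcal K$.

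For the lower bound at an interior point $v$, follow the velocity $v/(1-\eps)$ for a time $(1-\eps)t$, with load per unit time close to $g(v/(1-\eps))$. The remaining distance to $z_t$ is then an arbitrarily small multiple of $t$. Each step to a given neighbor takes bounded expected time, so $z_t$ is reached within a further time $\eps t$ with high probability. Finally, $g$ is continuous in the interior of $\mathcal K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heavy}(a)]
In $I(u,A)$ substitute $t=xs$ and $z=x\zeta$, and divide the factor $\Fb(\cdots)$ by $\Fb(x)$. By Lemma \ref{lem:shape}, for fixed $r$ and almost every $(s,\zeta)$, the ratio tends in probability to
\[
\big(u+s(c-g(\zeta/s))\big)^{-1-\beta}\,\mathbf 1_{\{\zeta/s\in\mathcal K\}} .
\]
On $\{X^\circ\le Kx\}$ the ratio is bounded, and it vanishes for $|z|>Kx+r$. On the same event $I(u,A)\le C_{A,K}\Phi\to0$. So dominated convergence applies on this event, whose probability tends to $1$ for large $K$. Its complement is negligible as $K\to\infty$, by \eqref{eq:Ibound} and \eqref{eq:ra}. Therefore
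\[
\Phi^{-1}\E\big[1-e^{-I(u,A)}\big]\to\int_{\mathcal K}\int_0^As^d\big(u+s(c-g(v))\big)^{-1-\beta}\,ds\,dv .
\]
Now use Lemma \ref{lem:reduce} and $\int_0^\infty s^d(1+s)^{-1-\beta}ds=d!\,\Gamma(\beta-d)/\Gamma(\beta+1)$.
\end{proof}

\subsection{Delays Caused by Two Jobs}
\begin{proof}[Proof of Theorem \ref{thm:heavy}(b)]
Write $I=I(u,A)$ and fix $\delta>0$. Call an ordinary job \emph{wide} if it arrives during $[0,Ax]$, has radius larger than $\delta\ell$, and meets $\Lambda_{6\delta\ell}$. The number of wide jobs is Poisson with mean $O(\Phi)$. So the event that there are two or more contributes $o(\Phi)$ to $\E[1-e^{-I}]$.

\emph{No wide job.} If also $X^\circ>6\delta\ell$, then some path from $(0,\zero)$ leaves $\Lambda_{6\delta\ell}$ by time $Ax$ using only radii at most $\delta\ell$. Apply \eqref{eq:phi} with $L=\delta\ell$ to the system in which all larger radii are set to zero. With \eqref{eq:rb}, it shows that this has probability $O(\Phi^2)$. By \eqref{eq:Ibound} and \eqref{eq:rb}, the event that there is no wide job contributes at most $(C_A\delta^{d-\alpha}+o(1))\Phi$.

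\emph{Exactly one wide job.} By the Mecke formula, the contribution is
\[
\int\E\big[1-e^{-I_J};\ \text{there is no wide job other than }J\big]\,\mu_x(dJ),
\]
where $\mu_x$ is the intensity of wide jobs and $I_J$ is the value of $I$ after $J$ has been added. Write the arrival time, center and radius of $J$ as $xs$, $\ell\zeta$ and $\ell w$. We have $\rho(\ell)\sim(1+d/\alpha)(2\ell)^dP(R>\ell)$. So in these coordinates $\mu_x/\Phi$ converges weakly to the product of the law of $\tau$ and the finite measure
\begin{equation}\label{eq:mu}
2^{-d}\alpha\,w^{-d-\alpha-1}\,ds\,d\zeta\,dw\quad\text{on }\{0<s<A,\ w>\delta,\ |\zeta|\le w+6\delta\}.
\end{equation}

Let $J$ vary with $x$ so that its service time stays bounded and its rescaled coordinates converge to $(s,\zeta,w)$, with $|\zeta|\ne w$. We claim that, in probability,
\begin{equation}\label{eq:IJ}
I_J\to w^dk(s)\,\mathbf 1_{\{|\zeta|<w\}},\qquad k(s)=\beta\int_s^A\big(u+(c-\gamma)s'\big)^{-1-\beta}\,ds' .
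\end{equation}
Fix $\eps>0$ and $K$. By \eqref{eq:rb} and a covering argument, the following holds with probability tending to one: no path within $[0,Ax]$ that starts in $\Lambda_{K\ell}$ and does not use $J$ has displacement larger than $\eps\ell$. If $|\zeta|>w$, it follows that $J$ is not reached and $X^\circ/\ell\to0$, so $I_J\to0$ by \eqref{eq:Ibound}.

Suppose that $|\zeta|<w$. With high probability the sites reached before time $xs$ lie in $\Lambda_{\eps\ell}$, and those reached later lie in $B_J+\Lambda_{\eps\ell}$. Fix $r$ and $s'\in(s,A)$, and let $z/\ell\to\zeta'$ with $\zeta'\ne0$ and $|\zeta'-\zeta|<w$. With probability tending to one:
\begin{itemize}
\item every path from $(0,\zero)$ to $\{xs'\}\times(z+\Lambda_r)$ uses $J$;
\item every path from $(0,\zero)$ lies in $B_J$ when $J$ arrives;
\item by time reversal, so does every path that ends in $\{xs'\}\times(z+\Lambda_r)$.
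\end{itemize}
So the best path consists of an unconstrained best path before $J$, the job $J$, and an unconstrained best path traced backwards from $\{xs'\}\times(z+\Lambda_r)$. By \eqref{eq:lln},
\[
S^\circ(xs',z+\Lambda_r)/x\to-(c-\gamma)s'\quad\text{in probability.}
\]
The limit cube has volume $(2w)^d$, and $x\Fb(x)\ell^d\to2^{-d}\beta$. Dominated convergence on $\{X^\circ\le K\ell\}$, with $K$ large, now gives \eqref{eq:IJ}.

By \eqref{eq:mu}, \eqref{eq:IJ} and bounded convergence, the contribution of one wide job, divided by $\Phi$, tends to
\[
\int_0^A\int_\delta^\infty\alpha w^{-\alpha-1}\big(1-e^{-w^dk(s)}\big)\,dw\,ds .
\]
Letting $\delta\to0$, we conclude that $\Phi^{-1}\E[1-e^{-I}]\to\Gamma(1-a)\int_0^Ak(s)^a\,ds$. As $u\uparrow1$ and $A\to\infty$, the last integral tends to
\[
\int_0^\infty(c-\gamma)^{-a}\big(1+(c-\gamma)s\big)^{-a\beta}\,ds=\frac1{(a\beta-1)(c-\gamma)^{1+a}} .
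\]
Lemma \ref{lem:reduce} completes the proof, since $c-\gamma=\lambda^{-1}-\lambda_c^{-1}$.
\end{proof}

\section{Connectivity, and Proof of Proposition \ref{prop:growth}}\label{sec:proof}
We assume only \eqref{eq:H}, and use only \eqref{eq:lln}, Lemma \ref{lem:step} and the notation $\varphi$.

\subsection{Seeds}
Fix $d/\beta_0<\nu<\nu'<\alpha_0$, and $\eta_0\in(0,1)$ with $\nu+d<\nu(1-\eta_0)(1+\beta_0)$. Let $M$ be a power of $2$ so large that $m=M^\nu$ satisfies $M\ge2(m+2)$, $m^{1-\eta_0}\ge4$ and $m^{\eta_0}\ge2$. Starting from $(L_0,t_0,b_0,c_0)$, define
\[
L_k=M^kL_0,\quad t_k=m^kt_0,\quad b_k=m^{(1-\eta_0)k}b_0,\quad c_{k+1}=c_k+\frac{b_k}{t_k}\le c_0+\frac{2b_0}{t_0}.
\]
Put $p_k=p(L_k,t_k,b_k,c_k)$ and $e_k=t_k\rho(L_k/4)+t_kL_k^dP(\tau>b_k/2)$. Lemma \ref{lem:step}, with $y=b_{k+1}-2b_k\ge b_{k+1}/2$, gives
\[
p_{k+1}\le C_2\big[p_k(p_k+e_k)+e_{k+1}\big],
\]
where $C_2\ge1$ does not depend on the starting values. Let
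\[
\vartheta=\max\{M^{\nu-\nu'},\,M^{\nu+d-\nu(1-\eta_0)(1+\beta_0)}\}<1,\qquad\delta=\vartheta/(6C_2^2).
\]
We call $(L_0,t_0,b_0,c_0)$ a \emph{seed} if
\begin{equation}\label{eq:seed}
p_0\le\delta,\qquad\sup_{k\ge0}M^{\nu'k}t_0\rho(M^kL_0/4)\le\frac\delta2,\qquad t_0L_0^d\,(b_0/2)^{-1-\beta_0}\,\E\tau^{1+\beta_0}\le\frac\delta2 .
\end{equation}
For a seed $e_k\le\delta\vartheta^k$, and induction gives
\begin{equation}\label{eq:decay}
p_k\le2C_2\delta\,\vartheta^k\qquad\text{for all }k\ge0 .
\end{equation}

For small $t_0$, the quadruple $(1,t_0,1,0)$ is a seed. With it, $P(H(t_k)>b_k+2t_k/t_0)\to0$, so $\gamma<\infty$ by \eqref{eq:lln}. Also $P(X_{t_k}>L_k)\to0$. The remaining task is to find a seed with $c_0=\gamma$ and $b_0/t_0$ small.

\subsection{Hitting Times}
Let $T(y)$ be the expectation of the first time at which $y$ is reached by a path from $(0,\zero)$. The function $T$ is finite, subadditive and invariant under the symmetries of the lattice. Let $T^*(r)=\max_{|y|\le r}T(y)$. For integers $r\ge1$,
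\begin{equation}\label{eq:T}
T^*(2r)\le2T^*(r),\qquad\rho(r)\le2^d/T^*(r).
\end{equation}
The second inequality holds because, for $|y|\le r$, jobs containing both $\zero$ and $y$ arrive at rate at least $2^{-d}\rho(r)$.

The seed found above gives $T(y)\ge t_k/2$ for $|y|>L_k$ and large $k$. That construction works with $\nu$ arbitrarily close to $\alpha_0$. Hence there is a $\nu''>\nu'$ such that $T^*(r)\ge r^{\nu''}$ for all large $r$.

Call $r$ \emph{good} if it is a power of $2$ and $T^*(Kr)\ge K^{\nu'}T^*(r)$ for all $K=1,2,4,\dots$

\begin{lemma}\label{lem:good}
For every $\eps'>0$ there is a power $K'$ of $2$ such that $T^*(r/K')\le\eps'T^*(r)$ for infinitely many good $r$.
\end{lemma}

\begin{proof}
Let $f_i=\log_2T^*(2^i)-\nu'i$. Then $f_{i+1}\le f_i+1$, and $f_i\ge i/C$ for large $i$. For a large integer $n$, let $i_n$ be the last $i$ with $f_i\le n$. Then $2^{i_n}$ is good, $n-1<f_{i_n}\le n$, $i_n<i_{n+1}$ and $i_n\le Cn$. For fixed $N$ we therefore have $i_{n+N}-i_n\le2CN$ for infinitely many $n$, while $T^*(2^{i_{n+N}})\ge2^{N-1}T^*(2^{i_n})$. Take $N$ with $2^{1-N}\le\eps'$, $K'=2^{\lceil2CN\rceil}$ and $r=2^{i_{n+N}}$.
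\end{proof}

\begin{lemma}\label{lem:cross}
For every large power $K$ of $2$, every good $r$ and every $s\le T^*(r)$,
\[
\varphi(Kr,s)\le CK^d\frac s{T^*(r)}+CK^{2d}\exp\Big(-\frac{K^{\nu'}}{4d}\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:T}, the first term bounds the probability that a job of radius larger than $r$ meets $\Lambda_{2Kr}$ during $[0,2s]$. So we need only consider paths that use radii at most $r$.

\emph{Step 1: a sphere that is slow to reach.} Let $\mathbf e_1,\dots,\mathbf e_d$ be the unit vectors, and let $n$ maximize $T(2n\mathbf e_1)$ over $1\le n\le Kr/2$. Every point of $\Lambda_{Kr}$ is the sum of a point of $\Lambda_1$ and at most $d$ vectors $\pm2n_i\mathbf e_i$ with $n_i\le Kr/2$. So $T^*(Kr)\le d\,T(2n\mathbf e_1)+T^*(1)$. If $|y|=n$, then $y$ and a reflection of $y$ add up to some $\pm2n\mathbf e_i$, so $T(2n\mathbf e_1)\le2T(y)$. As $r$ is good,
\begin{equation}\label{eq:sphere}
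T(y)\ge\frac{K^{\nu'}-1}{2d}\,T^*(r)\qquad\text{whenever }|y|=n .
\end{equation}
For large $K$ this forces $n>r$.

\emph{Step 2: a supermartingale.} Fix $y$ with $|y|=n$. For a finite nonempty set $G$, let $h(G)$ be the expected time needed to reach $y$ from $\{0\}\times G$, using all jobs. By time reversal, $h(G)$ is also the expected time needed to reach $G$ from $(0,y)$. The strong Markov property then gives
\begin{equation}\label{eq:h}
h(G)\le h(G')+T^*(k)\qquad\text{if }G'\subset G+\Lambda_k .
\end{equation}
Let $\mu(B)$ be the arrival rate of jobs with team $B$. Conditioning on the first job that meets $G$, we find
\[
\sum_{B:\,B\cap G\ne\emptyset}\mu(B)\big(h(G)-h(G\cup B)\big)=\mathbf 1_{\{y\notin G\}}\le1 .
\]
All the differences here are nonnegative. By \eqref{eq:h} and \eqref{eq:T}, those with $B$ of radius at most $r$ are at most $\Delta=2T^*(r)$.

Let $G_t$ be the set reached at time $t$ from $\{0\}\times\Lambda_r$ using radii at most $r$. This is a nonexplosive Markov jump process. Since $e^v-1\le2v$ on $[0,1]$, the process $\exp(-(h(G_t)+2t)/\Delta)$ is a supermartingale. We have $h(G_0)\ge T(y)-T^*(r)$ by \eqref{eq:h}, and $h(G)\le T^*(r)$ if $G$ meets $y+\Lambda_r$. So, by \eqref{eq:sphere},
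\[
P(G_{2s}\text{ meets }y+\Lambda_r)\le\exp\Big(\frac{4s+2T^*(r)-T(y)}\Delta\Big)\le C\exp\Big(-\frac{K^{\nu'}}{4d}\Big).
\]

\emph{Step 3: a union bound.} Cover $\Lambda_{Kr}$ by $CK^d$ cubes $z+\Lambda_r$, and cover the sphere $\{|y|=n\}$ by $CK^d$ cubes $y+\Lambda_r$ centered on it. A path that starts in $z+\Lambda_r$ and has displacement larger than $Kr$ uses a job whose team meets $z+\{|y|=n\}$. Extend the path back to time $0$ as a constant and apply Step 2 to each pair $(z,y)$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Proposition \ref{prop:growth}]
We have already shown that $\gamma<\infty$. Let $\eps=(c-\gamma)/2$. Fix a large power $K\ge4$ of $2$ for which the second term in Lemma \ref{lem:cross} is at most $\delta/4$. Put $s=\delta'T^*(r)$, where $\delta'\le2^{-d-1}\delta$ is so small that the first term is at most $\delta/4$. We show that $(Kr,s,\eps s,\gamma)$ is a seed for a suitable good $r$.

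By \eqref{eq:T} and goodness,
\[
s\rho(M^kKr/4)\le2^ds/T^*(M^kr)\le2^d\delta'M^{-\nu'k}.
\]
This is the second condition in \eqref{eq:seed}. The third holds for large $r$, because $s\ge\delta'r^\nu$ and $\nu\beta_0>d$. For the first, Lemma \ref{lem:cross} gives $\varphi(Kr,s)\le\delta/2$. It remains to bound by $\delta/2$ the probability that a \emph{heavy} path starts in $[0,s]\times\Lambda_{Kr}$, where heavy means that $|\pi|\le s$ and $S_\gamma(\pi)>\eps s$.

Let $u=s\min\{1,\eps/(4\gamma)\}$. By Lemma \ref{lem:good} there are a fixed $K'$ and arbitrarily large good $r$ with $T^*(r/K')\le u/2$. The set $[0,s]\times\Lambda_{Kr}$ is covered by translates of $[u,2u]\times\Lambda_{r/K'}$, whose number is bounded in $r$.

If a heavy path starts in $[u,2u]\times\Lambda_{r/K'}$, choose the starting site of such a path as a function of the jobs that arrive after time $u$. By independence and Markov's inequality, that site is reached from $(0,\zero)$ by time $u$ with conditional probability at least $1/2$. Concatenation then yields a path from $(0,\zero)$ of duration at most $3s$ with $S_\gamma>\eps s-2\gamma u\ge\eps s/2$. Therefore
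\[
P\big(\text{a heavy path starts in }[u,2u]\times\Lambda_{r/K'}\big)\le2P\Big(\sup_{t\le3s}\big(H(t)-\gamma t\big)>\frac{\eps s}2\Big).
\]
The right side tends to $0$ as $r\to\infty$, by \eqref{eq:lln} and the monotonicity of $H$. So we have a seed.

For this seed $c_k\le\gamma+2\eps=c$ for all $k$, and \eqref{eq:decay} holds. Given a large $t$, choose $k$ with $t_{k-1}<t\le t_k$. For a suitable constant $K_1\ge1$ and any $\eta<\eta_0$, we have $L_k\le K_1t^{1/\nu}\le CL_k$ and $b_k\le t^{1-\eta}$. So every $(K_1t^{1/\nu},t,t^{1-\eta},c)$-bad path is $(L_k,t_k,b_k,c_k)$-bad. Covering the starting set by boundedly many cells gives
\[
p(K_1t^{1/\nu},t,t^{1-\eta},c)\le C\vartheta^k\le t^{-\eta},
\]
provided that $\eta$ is small enough.
\end{proof}

\end{document}
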